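\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ho}{\widehat\omega}

\begin{document}

\title[Weak amenability of Beurling algebras]{A short proof of the weak amenability criterion for commutative Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Zhang proved that the Beurling algebra $L^1(G,\omega)$ of a locally compact Abelian group is weakly amenable exactly when no nonzero continuous homomorphism $G\to\bC$ is dominated by a multiple of $\omega(t)\omega(t^{-1})$. We give a short proof. The homomorphism is found by applying a derivation to the identity $f_s*f_t=f*f_{st}$ for the translates of a single function $f$. The measure algebra, the extension of derivations and Cohen's factorization theorem are not needed. The same computation gives a short proof of Zhang's sufficient condition for $2$-weak amenability.
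\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact Abelian group, written multiplicatively, with identity $e$ and a fixed Haar measure. We fix a \emph{weight} on $G$, that is, a continuous function $\omega\colon G\to(0,\infty)$ with $\omega(st)\le\omega(s)\omega(t)$. The \emph{Beurling algebra} $A=L^1(G,\omega)$ is the convolution algebra of those measurable functions $f$ for which
\[
\|f\|=\int_G|f(t)|\,\omega(t)\,dt<\infty .
\]
Products and powers of elements of $A$ will always mean convolutions.

A linear map $D$ from $A$ into a Banach $A$-bimodule is a \emph{derivation} if $D(fg)=f\cdot D(g)+D(f)\cdot g$, and it is \emph{inner} if it has the form $f\mapsto f\cdot x-x\cdot f$. One calls $A$ \emph{weakly amenable} if all continuous derivations into $A^*$ are inner, and \emph{$2$-weakly amenable} if all those into $A^{**}$ are. Since $A$ is commutative, the left and right actions on these two modules agree, so ``inner'' means ``zero'' in both definitions.

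Bade, Curtis and Dales \cite{BCD} found that $\ell^1(\bZ,(1+|n|)^\alpha)$, $\alpha\ge0$, is weakly amenable precisely for $\alpha<1/2$. Gr\o nb\ae k \cite{Gro} settled the case of all discrete Abelian groups in terms of the growth of homomorphisms into the additive group $\bC$, and Samei \cite{Sam} obtained a sufficient condition for general $G$. Zhang \cite[Theorem~3.1]{Zha} then proved that Gr\o nb\ae k's criterion, with continuous homomorphisms, holds for every $G$. The later reformulation in \cite{MR} and the extension to Orlicz algebras in \cite{OSS} both quote Zhang's theorem for the sufficiency of the criterion.

For discrete $G$, a derivation $D$ gives the homomorphism $t\mapsto\delta_{t^{-1}}\cdot D(\delta_t)$. The difficulty in general is that the point masses $\delta_t$ do not belong to $A$. The proof in \cite{Zha} therefore extends $D$ to the weighted measure algebra, viewed as the multiplier algebra of $A$. To see that the resulting homomorphism is nonzero, it shows that the point masses span a dense subspace in the strong operator topology and, by Cohen's factorization theorem, that the extension is continuous from that topology to the weak* topology. A second use of Cohen's theorem gives the continuity of the homomorphism.

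In this note we remove all of these steps. In Section~\ref{prelim} we write down a homomorphism using only the values of $D$ on the translates of one function. It is visibly norm continuous, the product rule shows that it is additive, and one integration shows that it is nonzero.

In Section~\ref{WA} we prove Zhang's theorem in full. The converse direction is a small variation on the construction in \cite{Zha,SZ}, with a continuous kernel in place of a cut-off.

In Section~\ref{2WA} we deduce from the same lemma the other principal result of \cite{Zha}, on $2$-weak amenability. Section~\ref{comments} explains where the formulas come from. The two theorems are Zhang's, and our contribution lies only in the proofs.

\section{Preliminaries}\label{prelim}

For $f\in A$ and $t\in G$ let $f_t=T_tf$ be the translate $f_t(s)=f(t^{-1}s)$. We need only the basic properties of translation: the map $t\mapsto f_t$ is norm continuous, and
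\begin{equation}\label{trans}
\|f_t\|\le\omega(t)\|f\|,\qquad f_sg_t=(fg)_{st},\qquad gf=\int_G g(t)\,f_t\,dt .
\end{equation}
(Continuity is clear when $f$ is continuous with compact support, and follows in general by density and the first inequality. The last formula is the definition of convolution, written as a Bochner integral in $A$.)

If $g$ is the normalized characteristic function of a small compact neighborhood of $e$, the last formula shows that $gf$ is close to $f$. So products, and hence triple products, are dense in $A$. Since $24fgh=\sum_{\varepsilon,\eta=\pm1}\varepsilon\eta\,(f+\varepsilon g+\eta h)^3$, \emph{the cubes span a dense subspace of $A$}.

Let $X$ be $A^*$ or $A^{**}$; the second case is needed only in Section~\ref{2WA}. An element $f\in A$ acts on $X$ by the first or second adjoint of multiplication by $f$. We let $T_t$ act on $X$ by adjoints in the same way. For example, on $A^*$,
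\[
\la h,f\cdot x\ra=\la fh,x\ra,\qquad \la h,T_tx\ra=\la h_t,x\ra .
\]
The following relations hold on $A$ and so pass to $X$:
\[
T_sT_t=T_{st},\qquad \|T_t\|\le\omega(t),\qquad T_t(f\cdot x)=f\cdot T_tx=f_t\cdot x .
\]

\begin{lemma}\label{key}
If there is a nonzero continuous derivation $D\colon A\to X$, then there are a nonzero continuous homomorphism $\Delta\colon G\to(X,+)$ and a constant $C$ such that $\|T_t\Delta(t)\|\le C\omega(t)$ for all $t\in G$.
\end{lemma}

\begin{proof}
Choose $f\in A$ with $D(f^3)=3f^2\cdot D(f)\neq0$, and define the norm continuous map
\[
\Delta(t)=f_{t^{-1}}\cdot D(f_t)-f\cdot D(f)\qquad(t\in G).
\]
Applying $D$ to $f_sf_t=ff_{st}$ gives
\[
f_t\cdot D(f_s)+f_s\cdot D(f_t)=f\cdot D(f_{st})+f_{st}\cdot D(f).
\]
After we apply $T_{(st)^{-1}}$ and subtract $2f\cdot D(f)$, this reads $\Delta(s)+\Delta(t)=\Delta(st)$. Next,
\[
T_t\Delta(t)=f\cdot D(f_t)-f_t\cdot D(f)
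\]
has norm at most $2\|D\|\|f\|^2\omega(t)$. Finally $\Delta\ne0$, because by \eqref{trans}
\[
\int_G f(t)\,T_t\Delta(t)\,dt=f\cdot D(f^2)-f^2\cdot D(f)=f^2\cdot D(f)\neq0 .\qedhere
\]
\end{proof}

\section{Weak amenability}\label{WA}

\begin{thm}[Zhang]\label{main}
The algebra $L^1(G,\omega)$ is weakly amenable if and only if zero is the only continuous homomorphism $\phi\colon G\to(\bC,+)$ with
\begin{equation}\label{growth}
\sup_{t\in G}\frac{|\phi(t)|}{\omega(t)\omega(t^{-1})}<\infty .
\end{equation}
\end{thm}

\begin{proof}
Suppose that $A$ is not weakly amenable, and take $\Delta\colon G\to A^*$ from Lemma~\ref{key}. Then
\[
\|\Delta(t)\|\le\omega(t^{-1})\|T_t\Delta(t)\|\le C\omega(t)\omega(t^{-1}).
\]
So for a suitable $h\in A$, the function $\phi(t)=\la h,\Delta(t)\ra$ is a nonzero continuous homomorphism satisfying \eqref{growth}.

Conversely, let $\phi$ be a nonzero continuous homomorphism for which the supremum in \eqref{growth} is $M<\infty$, and put
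\[
p(s,t)=\frac{\phi(s)}{\omega((st)^{-1})}\qquad(s,t\in G).
\]
Since $\omega(s^{-1})\le\omega(t)\omega((st)^{-1})$, we have $|p(s,t)|\le M\omega(s)\omega(t)$. Hence
\[
\la g,D(f)\ra=\int_G\int_G p(s,t)f(s)g(t)\,ds\,dt
\]
defines a bounded linear map $D\colon A\to A^*$, which is nonzero because $p$ is continuous and not identically zero. As $\phi$ is additive,
\[
p(rs,t)=p(r,st)+p(s,rt),
\]
the three denominators being equal. Each term is at most $M\omega(r)\omega(s)\omega(t)$ in modulus. For $f,g,h\in A$ we may therefore integrate against $f(r)g(s)h(t)$, and Fubini's theorem gives
\[
\la h,D(fg)\ra=\la gh,D(f)\ra+\la fh,D(g)\ra .
\]
Thus $D$ is a derivation, and $A$ is not weakly amenable.
\end{proof}

\section{$2$-weak amenability}\label{2WA}

With $K$ ranging over the compact subsets of $G$, and with the convention $\sup\emptyset=0$, put
\[
\ho(t)=\inf_K\ \sup_{s\notin K}\frac{\omega(ts)}{\omega(s)} .
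\]
We identify $A^*$ with the space of functions $u$ such that $u/\omega\in L^\infty(G)$. Then $\|u\|=\|u/\omega\|_\infty$ and $(T_tu)(s)=u(ts)$. Note that a bounded homomorphism $\phi\colon G\to\bC$ is zero, since $\phi(t)=\phi(t^n)/n$.

\begin{thm}[Zhang]\label{two}
Suppose that, for some constant $m$,
\[
\liminf_{n\to\infty}\frac{\omega(t^n)\,\ho(t^{-n})}{n}\le m\qquad(t\in G).
\]
Then $L^1(G,\omega)$ is $2$-weakly amenable.
\end{thm}

\begin{proof}
If not, take $\Delta\colon G\to A^{**}$ from Lemma~\ref{key}, and choose $u\in A^*$ of norm one such that $\phi(t)=\la u,\Delta(t)\ra$ is not identically zero. For a Borel set $E\subset G$, let $u_E$ equal $u$ on $E$ and $0$ elsewhere. The homomorphism
\[
\phi_E(t)=\la u_E,\Delta(t)\ra=\la T_{t^{-1}}u_E,\,T_t\Delta(t)\ra
\]
satisfies
\begin{equation}\label{cut}
|\phi_E(t)|\le C\omega(t)\,\|T_{t^{-1}}u_E\|\le C\omega(t)\sup_{s\in E}\frac{\omega(s)}{\omega(ts)} .
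\end{equation}
Let $K$ be compact. Since $\omega(t)\le\omega(ts)\omega(s^{-1})$, this estimate bounds $|\phi_K|$ by the constant $C\sup_{s\in K}\omega(s)\omega(s^{-1})$. So $\phi_K=0$, and $\phi=\phi_{G\setminus K}$. Now use \eqref{cut} with $E=G\setminus K$, substitute $r=ts$, and take the infimum over $K$:
\[
|\phi(t)|\le C\omega(t)\inf_K\sup_{r\notin tK}\frac{\omega(t^{-1}r)}{\omega(r)}=C\omega(t)\,\ho(t^{-1}).
\]
As $\phi(t)=\phi(t^n)/n$, the hypothesis gives $|\phi|\le Cm$. Hence $\phi=0$, a contradiction.
\end{proof}

\begin{remark}
The proof of \cite[Theorem~4.1]{Zha} starts from a result of Dales and Lau \cite{DL}, based on the Singer--Wermer theorem, and then decomposes a dual module in order to extend the derivation to measures. Here the observation that $\phi_K$ is bounded replaces the first step, and the second does not arise. The estimate by $\ho$ and the final boundedness argument follow \cite{Zha}. For a related criterion in terms of point derivations, see \cite{Sam}.
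\end{remark}

\section{Further comments}\label{comments}

\begin{enumerate}
\item[1.] The homomorphism in Lemma~\ref{key}

Formally $\delta_t=f_t/f$, and $f\cdot D(f_t)-f_t\cdot D(f)$ is the numerator in the quotient rule. Thus our $\Delta(t)$ is $f^2$ times the expression $\delta_{t^{-1}}\cdot D(\delta_t)$ used in \cite{Zha}, but it makes sense without $D(\delta_t)$ being defined. The numerator is also the case $a=f^2$, $b=\delta_t$ of $D(ba)-b\cdot D(a)$. This is the classical expression from which extensions of derivations are obtained, by letting $a$ run through an approximate identity; see \cite{Joh,Gro2}. The idea of using it for fixed $a$ in a commutative algebra, with no limit taken, goes back to Gr\o nb\ae k's work on weak amenability of ideals \cite{Gro}. The point of Lemma~\ref{key} is that any single $f$ with $D(f^3)\neq0$ already gives a nonzero, norm continuous homomorphism with the required growth.

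\item[2.] The kernel in Theorem~\ref{main}

The description of derivations by kernels is due to Johnson \cite{Joh2} for $\omega\equiv1$, and appears for general weights in \cite[Lemma~2.1]{SZ}. Shepelska and Zhang observe there that the derivation constructed in \cite{Zha} has kernel $\phi(s)\chi_B(st)$, where $B$ is a compact neighborhood of $e$. We have only replaced $\chi_B(x)$ by $1/\omega(x^{-1})$. Boundedness then reduces to one use of submultiplicativity, and the kernel is continuous and nonzero wherever $\phi(s)\ne0$.
\end{enumerate}

\end{document}
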